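\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Arbitrary simultaneously entangling gates with provably near-optimal power\\ on a trapped-ion quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulses that entangle arbitrary pairs of $N$ trapped ions in one step can be computed in polynomial time, but existing methods do not guarantee that their power is close to the minimum. Here we give an exact, deterministic, polynomial-time protocol with such a guarantee. When the motional modes are delocalized and the gate is long enough to resolve them, its power is within a factor of the optimum over all pulse shapes that depends neither on $N$ nor on the target. This holds for the total power and for the power on the most strongly driven ion. The minimal total power then scales as the nuclear norm of the signed coupling matrix, which proves a corrected form of a conjectured law. For a uniform chain with nearest-neighbor mechanical coupling, and for a ring with the full Coulomb interaction, the protocol reaches every target with $O(N)$ tones in a gate time $O(N)$. On the chain, its total power at that gate time is optimal up to a constant for typical dense targets. The results are analytical, and their constants are large.
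\end{abstract}

\maketitle

A trapped-ion quantum information processor can apply many Ising interactions at once \cite{Figgatt,Lu}. The efficient, arbitrary, simultaneously entangling (EASE) gate of Grzesiak \emph{et al.} \cite{EASE} makes all $N(N-1)/2$ coupling angles programmable. Its pulses are found exactly by linear algebra and have at most $3N-1$ segments in their minimal form. Such gates shorten many circuits. For example, a constant number of them implements any Clifford operation \cite{BMN}. Whether a shorter circuit is also a faster one depends on the laser power and the time that each gate needs.

Minimizing the power is an eigenvalue problem for a single pair \cite{EASE,Blumel}, but a nonconvex problem for many pairs. The EASE protocol fixes the pulses one ion at a time and gives no bound on the power of the later ones. Diaz \emph{et al.} \cite{Diaz} superpose mutually decoupled two-qubit pulses, which takes $O(N^2)$ basis functions for a dense target. Tang \emph{et al.} \cite{Tang} separate disjoint pairs in frequency and suppress crosstalk adiabatically. Low-power solutions for general targets come from the numerical optimizers of Peleg \emph{et al.} \cite{Peleg} and Huang \emph{et al.} \cite{Huang}. Peleg \emph{et al.} observe a minimal gate time linear in $N$ and conjecture that the power is set by a nuclear norm. To our knowledge, neither statement has been proved, and no efficient method is known to come within a bounded factor of the minimal power.

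In this paper, we construct an exact protocol with a proven power bound, together with a lower bound that applies to every pulse shape. The protocol builds the pulses from many small increments. Each increment has to be decoupled only from the \emph{sum} of the earlier ones, so the number of constraints per ion stays at $3N$ however many increments are added. Under these constraints both the coupling angles and the pulse energies add, and the design problem can be treated as a convex one. The main text states the results. The proofs are in the supporting online material (SOM).

\section{Entangling gates on a trapped-ion quantum information processor}

We use the M{\o}lmer--S{\o}rensen model \cite{MS} in the Lamb--Dicke regime, as do Refs.~\cite{EASE,Diaz,Peleg,Huang}. Ion $m$ is driven for a time $\tau$ by a real, square-integrable pulse $g_m(t)$, and
\begin{equation}
\hat H(t)=\sum_{m,a}\eta_a^{(m)}g_m(t)\left(\hat a_a e^{-i\omega_at}+\hat a_a^\dagger e^{i\omega_at}\right)\hat\sigma_x^{(m)},
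\end{equation}
where $a$ runs over $N\ge2$ modes. From now on $p$ labels the \emph{distinct} mode frequencies, and
\begin{equation}
R_p^{mn}=\sum_{a:\,\omega_a=\omega_p}\eta_a^{(m)}\eta_a^{(n)},\qquad \eta^2=\max_{p,m}R_p^{mm}.
\end{equation}
Each matrix $R_p$ is positive semidefinite.

A target is a real symmetric matrix $\Theta=(\theta_{mn})$ with zero diagonal. The pulses implement $\exp(i\sum_{m<n}\theta_{mn}\hat\sigma_x^{(m)}\hat\sigma_x^{(n)})$, up to a global phase, if two conditions hold.
\begin{enumerate}
\item[(A)] The motion decouples: $\int_0^\tau g_m(t)e^{i\omega_pt}dt=0$ whenever $R_p^{mm}\neq0$.
\item[(B)] For all $m\ne n$, the angle $\chi_{mn}(g)=S^{mn}(g_m,g_n)$ equals $\theta_{mn}$, where
\begin{equation}
S^{mn}(f,h)=\sum_pR_p^{mn}\int_0^\tau\!\!\int_0^\tau f(t)h(s)\sin(\omega_p|t-s|)\,ds\,dt .
\label{eq:S}
\end{equation}
\end{enumerate}
We call such pulses an \emph{exact gate} for $\Theta$. The cost for ion $m$ is the pulse energy $E_m(g)=\int_0^\tau g_m^2dt$, which is $\tau$ times the mean-square measure of power used in Refs.~\cite{EASE,Blumel,Peleg}.

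We expand our pulses in the orthonormal tones $\sqrt{2/\tau}\sin\nu_jt$, with $\nu_j=\pi j/\tau$ and $j\ge1$, similarly to Ref.~\cite{Blumel}. Tones that coincide with a mode frequency are excluded. If the pulses decouple from all modes and have coefficients $g_{mj}$, then (SOM section S1)
\begin{equation}
\chi_{mn}(g)=\sum_jG^{mn}(\nu_j)\,g_{mj}g_{nj},\qquad
G(\nu)=\sum_pR_p\left(\frac1{\omega_p-\nu}+\frac1{\omega_p+\nu}\right).
\label{eq:G}
\end{equation}
Here $G$ is the usual response function of the crystal. We refer to the numbers $\pm\omega_p$ as its poles.

\section{Additive gate protocol}

Fix a finite set of tones, and let $g$ be any pulses that satisfy (A). Define $\cN_m(g)$ as the space of combinations $z_m$ of these tones for which
\begin{equation}
\int_0^\tau z_me^{i\omega_pt}dt=0\ \ \text{for all }p,\qquad
\int_0^\tau z_mg_m\,dt=0,\qquad
S^{mn}(z_m,g_n)=0\ \ \text{for all }n\ne m .
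\label{eq:null}
\end{equation}
These are at most $3N$ real linear constraints. Call an increment $z=(z_1,\dots,z_N)$ \emph{admissible} if $z_m\in\cN_m(g)$ for every $m$. Then $g+z$ satisfies (A), and because all cross terms vanish,
\begin{equation}
\chi(g+z)=\chi(g)+\chi(z),\qquad E_m(g+z)=E_m(g)+E_m(z).
\label{eq:add}
\end{equation}

The simplest use of Eq.~\eqref{eq:add} is a \emph{pairwise pass}. Visit each pair $(m,n)$ once. Take the leading singular vectors of $S^{mn}$ on $\cN_m(g)\times\cN_n(g)$, scale them to supply the missing angle, and add them to $g_m$ and $g_n$.

\begin{theorem}\label{thm:pair}
Let $s_{mn}$ be the $(6N+1)$th largest value of $|G^{mn}(\nu_j)|$ over the chosen tones, and suppose all $s_{mn}$ are positive. Starting from any pulses $g^0$ that satisfy (A), a pairwise pass returns an exact gate with
\begin{equation}
E_m\le E_m(g^0)+\sum_{n\ne m}\frac{|\theta_{mn}-\chi_{mn}(g^0)|}{s_{mn}} .
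\label{eq:pair}
\end{equation}
If every pair has $R_p^{mn}\neq0$ for some $p$, then all $s_{mn}$ are positive for every $\tau>0$ and every choice of $7N$ tones.
\end{theorem}

A pair that violates the last hypothesis cannot be entangled by any pulse, so no genericity assumption is involved. The bound \eqref{eq:pair} charges separately for each coupling. To reach the optimum, many couplings must share the same light, and the following notion measures how far they can.

Write $A\doteq B$ if two symmetric matrices agree off the diagonal. A matrix $X$ is an \emph{envelope} of $\Theta$ if
\begin{equation}
X+A\succeq0\quad\text{and}\quad X-A\succeq0\qquad\text{for some }A\doteq\Theta .
\end{equation}
Examples are $\sqrt{\Theta^2}$, $\|\Theta\|_\op I$, and the diagonal matrix with entries $\sum_n|\theta_{mn}|$. Let $\|\Theta\|$ be the least value of $\max_mX_{mm}$ over all envelopes. This is a symmetric variant of the factorization norm $\gamma_2$ \cite{LMSS}. Minimizing $\max_mX_{mm}$ or $\operatorname{tr}X$ is a semidefinite program.

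The crystal enters through three further numbers. Choose a set $\cP$ of $P$ \emph{working} frequencies. The other modes are still treated exactly, but no tones are placed near them. With $\lambda$ running over all poles, $J$ the all-ones matrix, and $\circ$ the entrywise product, define
\begin{gather}
\tau_1=\max_{p\in\cP}\sum_{\lambda\ne\omega_p}\frac1{|\lambda-\omega_p|},\qquad
\tau_2=\max_{p\in\cP}\Big(\sum_{\lambda\ne\omega_p}\frac1{|\lambda-\omega_p|^2}\Big)^{1/2},\\
\kappa=P\eta^2\,\min\Big\{\max_{p\in\cP}\|Z_p\|\ :\ \sum_{p\in\cP}R_p\circ Z_p\doteq J\Big\}.
\label{eq:kappa}
\end{gather}
The times $\tau_2\le\tau_1$ measure spectral crowding around the working modes. The number $\kappa\ge1$ measures how unevenly the ions take part in them. It is the value of a semidefinite program and does not depend on the target. It equals $1$ if the modes are nondegenerate and all $|\eta_a^{(m)}|$ are equal, and it is finite if every pair has $R_p^{mn}\ne0$ for some $p\in\cP$. We call the modes of a family of crystals \emph{delocalized} if $\kappa$ and $N/P$ stay bounded. Assume $\kappa<\infty$, and put
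\begin{equation}
k=\left\lceil 3500\,\kappa^2N/P\right\rceil,\qquad \beta=\frac{4\pi\kappa k}{\eta^2\tau}.
\end{equation}

The protocol takes a target $\Theta$ and an envelope $X$ as input.

\emph{Preprocessing.} For each $p\in\cP$, let $j_p$ be an integer nearest to $\omega_p\tau/\pi$, and select the tones $j_p\pm\ell$ with $k<\ell\le2k$. Let $G_{\max}$ be the largest $|G^{mn}(\nu_j)|$ on these tones, and set $L=\lceil4N^3(2+\beta G_{\max})^2\rceil$. Replace $\theta_{mn}$ by $\theta_{mn}/\sqrt{X_{mm}X_{nn}}$, reading $0/0$ as $0$. Start from $g=0$, and repeat Steps 1--3 for $l=0,\dots,L-1$.

\emph{Step 1.} Compute the spaces $\cN_m(g)$, the angle deficits $r_{mn}=(l/L)\theta_{mn}-\chi_{mn}(g)$, and the energy excesses $e_m=\max\{0,\,E_m(g)/\beta-l/L\}$.

\emph{Step 2.} On the space of admissible increments, find the largest eigenvalue $q_{\max}$, and an eigenvector $z$, of the quadratic form
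\begin{equation}
q(z)=\sum_{m<n}r_{mn}\chi_{mn}(z)-\frac1\beta\sum_me_mE_m(z).
\end{equation}

\emph{Step 3.} If $q_{\max}>0$, scale $z$ to total energy $N\beta/L$ and add it to $g$.

\emph{Completion.} Run one pairwise pass, then multiply each $g_m$ by $\sqrt{X_{mm}}$.

\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $X$ is diagonal and $\tau\ge16\pi\sqrt\kappa\,k\,\tau_2$, or
\item[(b)] $X$ is any envelope and $\tau\ge32\pi\kappa k\,\tau_1$.
\end{enumerate}
Then the protocol returns an exact gate for $\Theta$ with
\begin{equation}
E_m\le\frac{8\pi\kappa k}{\eta^2\tau}\,X_{mm}\qquad\text{for every ion }m.
\label{eq:upper}
\end{equation}
It uses $2kP=O(\kappa^2N)$ tones and $O(\kappa^2N^4)$ rounds of linear algebra in dimension $O(\kappa^2N^2)$.
\end{theorem}

As in Ref.~\cite{EASE}, exactness refers to real arithmetic in which null spaces and eigenvectors can be computed. The proof is in SOM sections S2 and S3.

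Envelopes are also necessary (SOM section S4). Let $\tau_*$ be the value of $\tau_1$ when $\cP$ contains all frequencies.

\begin{theorem}\label{thm:lower}
For every crystal, every $\tau$, and every exact gate $g$ for $\Theta$, of any pulse shape, there is an envelope $X$ of $\Theta$ with
\begin{equation}
X_{mm}\le2\eta^2(\tau+2\tau_*)\,E_m(g)\qquad\text{for every ion }m.
\end{equation}
\end{theorem}

Combining the two theorems gives our main result. We write $\|\cdot\|_*$ for the nuclear norm.

\begin{corollary}
Let $\tau\ge\max\{32\pi\kappa k\tau_1,\,2\tau_*\}$. With an envelope that minimizes $\operatorname{tr}X$, the protocol's total energy is at most $32\pi\kappa k$ times the minimum over all exact gates of duration $\tau$. With an envelope that minimizes $\max_mX_{mm}$, the same holds for $\max_mE_m$. Moreover,
\begin{equation}
\frac18\,\frac{\|\Theta\|_*}{\eta^2\tau}\ \le\ \inf_{\text{exact gates}}\sum_mE_m\ \le\ 8\pi\kappa k\,\frac{\|\Theta\|_*}{\eta^2\tau}.
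\label{eq:nuc}
\end{equation}
For delocalized modes, $\kappa k$ is bounded independently of $N$ and $\Theta$.
\end{corollary}

\section{Implementation on uniform crystals}

We verify the hypotheses analytically for the transverse modes of two crystals of equally spaced ions. The \emph{chain} is open, with the mechanical coupling truncated to nearest neighbors. The \emph{ring} is circular, with the full Coulomb interaction and motion perpendicular to its plane. Let $W=\omega_{\max}-\omega_{\min}$ be the width of the mode band, and let $\eta_0$ be the single-ion Lamb--Dicke parameter at $\omega_{\max}$. We assume $\omega_{\max}\le2\omega_{\min}$ and $N\ge20$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

\begin{theorem}\label{thm:models}
\begin{enumerate}
\item[(i)] Both crystals have $\eta_0^2/N\le\eta^2\le4\eta_0^2/N$ and $\tau_*\lesssim N^2/W$. Both have a working set with $P\ge N/10$, $\tau_2\lesssim N/W$, and $\tau_1\lesssim N\log N/W$, for which $\kappa\le192$ on the chain and $\kappa\le8$ on the ring.
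\item[(ii)] On the chain, let $\Theta_{\rm far}$ be the block of $\Theta$ that couples the first $\lfloor N/3\rfloor$ ions to the last $\lfloor N/3\rfloor$. For $\tau\ge N/W$, every exact gate has $\sum_mE_m\gtrsim\|\Theta_{\rm far}\|_*/(\eta^2\tau)$.
\end{enumerate}
\end{theorem}

The proof is in SOM section S5. By part (i) and Theorem~\ref{thm:main}(a), there is an absolute constant $C$ such that, for $\tau\ge CN/W$, every target has an exact gate with $O(N)$ tones and
\begin{equation}
E_m\lesssim\frac{N\,\|\Theta\|_\op}{\eta_0^2\,\tau}.
\label{eq:linear}
\end{equation}

The number of tones is optimal in order. With $D$ tones, $\chi$ is a polynomial map on at most $ND$ variables, and its image has measure zero unless $D\ge(N-1)/2$. A frequency window of width $O(W)$ holds $O(W\tau+1)$ tones. The gate time is therefore also optimal in order, among protocols that draw their tones from such a window.

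On the chain, part (ii) shows that the power can be optimal at the same time. Since $\|\Theta_{\rm far}\|_*\ge\|\Theta_{\rm far}\|_F^2/\|\Theta\|_\op$, the total energy in Eq.~\eqref{eq:linear} is within a constant of the minimum whenever $\|\Theta_{\rm far}\|_F^2\gtrsim N\|\Theta\|_\op^2$. This covers bounded-degree graphs with angles $\pm\theta$ and a number of far edges proportional to $N$. It also covers, with probability tending to one, the complete graph with independent uniformly random signs, for which $\|\Theta\|_\op\lesssim\theta\sqrt N$ \cite{FK}. For the uniform all-to-all gate, the envelope $\theta J$ matches part (ii) once $\tau\ge CN\log N/W$. For $\tau\ge CN^2/W$, the Corollary gives optimality up to a constant for every target on both crystals.

\section{Discussion}

Table~\ref{tab:targets} shows what is gained by letting couplings share the same light. For a fan-out gate or a uniform all-to-all gate, the bound on the energy per ion is the same as for a single pair.

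\begin{table}[h]
\begin{tabular}{lccc}
\hline
Target, with angles of size $\theta$ & $\ \max_m\sum_n|\theta_{mn}|\ $ & Envelope & $\ \max_mX_{mm}\ $\\
\hline
Disjoint pairs & $\theta$ & $\theta I$ & $\theta$\\
Fan-out to $h$ ions & $h\theta$ & $\theta(uu^T+vv^T)$ & $\theta$\\
Uniform all-to-all & $(N-1)\theta$ & $\theta J$ & $\theta$\\
All-to-all, random signs & $(N-1)\theta$ & $\|\Theta\|_\op I$ & $O(\theta\sqrt N)$\\
\hline
\end{tabular}
\caption{\textbf{Dependence of the energy per ion on the target.} The second column is the cost when each coupling is paid for separately. The last column enters Eq.~\eqref{eq:upper}. The vectors $u$ and $v$ indicate the control ion and its targets.}
\label{tab:targets}
\end{table}

Peleg \emph{et al.} \cite{Peleg} conjectured, as a heuristic for crystals with global modes, a total energy proportional to $N\|(|\theta_{mn}|)\|_*/(\eta_0^2\tau)$, with the entries taken in absolute value. For nonnegative targets on the crystals above, Eq.~\eqref{eq:nuc} confirms this up to constants within its range of gate times. For general targets the signs must be kept. Let $\Theta$ be $\pi/8$ times the off-diagonal part of a symmetric Hadamard matrix. Then $\|\Theta\|_*\ge(\pi/8)(N^{3/2}-N)$, whereas the matrix of absolute values has nuclear norm $(\pi/4)(N-1)$. For this target the conjectured energy is too small by a factor of order $\sqrt N$.

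The protocol can be combined with existing methods. A numerical solution that satisfies (A) but meets (B) only approximately can serve as $g^0$ in Theorem~\ref{thm:pair}. It then becomes exact, at an extra energy that vanishes linearly with its angle errors. Stabilization against mode drift by homogeneous linear constraints \cite{Blumel} is also compatible. With $hN$ such constraints per ion, the proofs hold with $3N$ replaced by $(3+h)N$ and $k$ increased in proportion.

Several ingredients come from earlier work. The null-space and leading-eigenvector construction is that of Refs.~\cite{EASE,Blumel}. The pairwise pass is closest to the method of Diaz \emph{et al.} \cite{Diaz}, who decouple each new pulse from every earlier pulse separately. Their choice lets each angle be calibrated independently, which we give up in exchange for $O(N)$ constraints. Moving in small steps inside a subspace of bounded codimension is a technique of algorithmic discrepancy theory \cite{LM}, and our convergence proof is Blackwell's approachability argument \cite{Blackwell}. Semidefinite relaxations have also been applied to the different problem of engineering Hamiltonians by sequences of local pulses \cite{Friese}.

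Our guarantees have limits. The constants in Theorem~\ref{thm:main} are far too large to predict the power in a present-day experiment. They establish a scaling law, and we have made no numerical comparison with Refs.~\cite{Peleg,Huang}. We control mean-square amplitudes and not peak amplitudes, and we do not exploit shifts of the angles by multiples of $\pi/2$. Theorems~\ref{thm:pair}--\ref{thm:lower} apply to open chains with the full Coulomb interaction, but for these we have not bounded $\kappa$ uniformly in $N$.

\section{Outlook}

Circuits built from simultaneous gates are often compared by counting those gates. Our bounds show that gates with the same graph and the same angle sizes can differ in energy by a factor of order $\sqrt N$. They also give a compiler a convex cost function that captures this difference. Two questions remain open. The first is whether the approximation factor can be brought close to one. The second is to find the optimal power for short-range targets at gate times below $\tau_*$, where unresolved modes at the band edges may help.

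\section*{Supporting Online Material}
\section*{MATERIALS AND METHODS}

\subsection*{S1. Pairwise pass}

We first derive Eq.~\eqref{eq:G}. Suppose $h$ decouples from mode $p$, and put $x(t)=\int_0^\tau\sin(\omega_p|t-s|)h(s)ds$. Then $x''+\omega_p^2x=2\omega_ph$, and decoupling gives $x(0)=x(\tau)=0$. Multiply by the $j$th tone and integrate by parts twice. The boundary terms vanish, so the coefficients obey $(\omega_p^2-\nu_j^2)x_j=2\omega_ph_j$. Inserting this in Eq.~\eqref{eq:S} gives
\[
S^{mn}(f,h)=\sum_jG^{mn}(\nu_j)f_jh_j
\]
for all combinations $f,h$ of the tones that decouple from every mode.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $D$ be the diagonal matrix with entries $G^{mn}(\nu_j)$, and let $Q_m$ be the orthogonal projector onto $\cN_m(g)$. The restriction of $S^{mn}$ to $\cN_m\times\cN_n$ is represented by $Q_mDQ_n$. This differs from $D$ by a matrix of rank at most $6N$, so by the Eckart--Young theorem its largest singular value $\sigma$ is at least $s_{mn}$.

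Let $u,v$ be the corresponding unit singular vectors, and let $r=\theta_{mn}-\chi_{mn}(g)$. Take
\[
z_m=\sqrt{|r|/\sigma}\;u,\qquad z_n=\operatorname{sgn}(r)\sqrt{|r|/\sigma}\;v,
\]
and zero on all other ions. This increment is admissible. Its only nonzero angle is $\chi_{mn}(z)=r$, and it has energy $|r|/\sigma$ on each of the two ions. By Eq.~\eqref{eq:add}, it corrects this pair and leaves all other pairs unchanged. Summing the energies gives Eq.~\eqref{eq:pair}.

If some $R_p^{mn}\ne0$, then $G^{mn}$ is a nonzero rational function of $\nu^2$ whose numerator has degree at most $N-1$. It is therefore nonzero on at least $6N+1$ of any $7N$ tones.
\end{proof}

\subsection*{S2. Admissible increments with a prescribed mean}

We begin with some rules for envelopes. Envelopes add, an envelope of $A$ is one of $-A$, and a positive semidefinite matrix is its own envelope. If $X\pm A\succeq0$ and $Y\pm Z\succeq0$, the Schur product theorem gives
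\begin{equation}
X\circ Y\pm A\circ Z=\tfrac12\big[(X+A)\circ(Y\pm Z)+(X-A)\circ(Y\mp Z)\big]\succeq0,
\label{eq:schur}
\end{equation}
so $X\circ Y$ is an envelope of $A\circ Z$. Writing $A=\frac12(X+A)-\frac12(X-A)$ and using the Cauchy--Schwarz inequality gives $|A_{mn}|\le\sqrt{X_{mm}X_{nn}}$. Hence $\|\cdot\|$ obeys the triangle inequality, and
\[
\|A\circ Z\|\le\|A\|\,\|Z\|,\qquad \|R_p\|\le\eta^2,\qquad \|J\|=1 .
\]
Applied to Eq.~\eqref{eq:kappa}, these rules show that $\kappa\ge1$.

\begin{lemma}\label{lem:sum}
Let $U_s$ be finitely many symmetric matrices with $\|U_s\|\le u$. For each ion $m$, let $(a_m^s)_s$ and $(b_m^s)_s$ be real vectors of Euclidean length at most $\alpha>0$ and $\gamma>0$. Then the matrix with entries $\sum_sU_s^{mn}(a_m^sb_n^s+b_m^sa_n^s)$ has norm at most $2u\alpha\gamma$.
\end{lemma}

\begin{proof}
Regard $a^s$ and $b^s$ as vectors indexed by the ions. For any $t>0$, the matrix $a^s(b^s)^T+b^s(a^s)^T$ has the envelope $t\,a^s(a^s)^T+t^{-1}b^s(b^s)^T$. Apply Eq.~\eqref{eq:schur} and sum over $s$. The resulting envelope has diagonal at most $u(t\alpha^2+\gamma^2/t)$. Take $t=\gamma/\alpha$.
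\end{proof}

The next lemma is the central step. It says that no choice of $3N$ constraints per ion can prevent the target from being produced cheaply on average.

\begin{lemma}\label{lem:mean}
Let $X$ be an envelope of $\Theta$, and assume (a) or (b) of Theorem~\ref{thm:main}. For any current pulses $g$, there is a random admissible increment $z$ with $\E\chi(z)\doteq\Theta$ and $\E E_m(z)\le\beta X_{mm}$ for all $m$.
\end{lemma}

\begin{proof}
Put $\delta=\pi/\tau$. The bound on $\tau$ in (b) implies the one in (a), so in both cases
\begin{equation}
k\delta\tau_2\le\frac1{16\sqrt\kappa}.
\label{eq:small}
\end{equation}

\emph{Step 1: paired tones.} Let $i=(p,\ell)$ run over $p\in\cP$ and $k<\ell\le2k$. There are $d=kP\ge3500\kappa^2N$ such indices. Write $\nu_i^\pm=(j_p\mp\ell)\delta$, so that $\omega_p-\nu_i^\pm=(f_p\pm\ell)\delta$ with $|f_p|\le1/2$. The distance from these tones to $\omega_p$ lies between $k\delta$ and $3k\delta\le3/(16\tau_2)$. Every other pole $\lambda$, including $-\omega_p$, is at least $1/\tau_2$ from $\omega_p$. Therefore all $2d$ tones are positive, distinct and off resonance, and
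\begin{equation}
|\lambda-\nu_i^\pm|\ge|\lambda-\omega_p|/2\qquad(\lambda\neq\omega_p).
\label{eq:sep}
\end{equation}

Define $F_i=G(\nu_i^+)-G(\nu_i^-)$ and $H_i=G(\nu_i^+)+G(\nu_i^-)$. The pole $\omega_p$ contributes $w_iR_p$ to $F_i$, where
\[
w_i=\frac{2\ell}{(\ell^2-f_p^2)\delta},\qquad \frac1{k\delta}\le w_i\le\frac2{k\delta}.
\]
Its coefficient in $H_i$ has modulus $2|f_p|/[(\ell^2-f_p^2)\delta]\le1/(k^2\delta)$. For the other poles we use $|\nu_i^+-\nu_i^-|\le4k\delta$ with Eqs.~\eqref{eq:small} and \eqref{eq:sep}. This gives
\begin{equation}
\|F_i-w_iR_p\|\le16k\delta\eta^2\tau_2^2\le\frac{\eta^2}{16\kappa k\delta},\qquad
\|F_i\|\le\frac{3\eta^2}{k\delta},\qquad
\|H_i\|\le\eta^2\Big(\frac1{k^2\delta}+4\tau_1\Big).
\label{eq:FH}
\end{equation}

\emph{Step 2: a Gaussian increment.} Take matrices $Z_p$ that attain Eq.~\eqref{eq:kappa}. Choose their diagonals and envelopes $Y_p$ so that $Y_p\pm Z_p\succeq0$ and $Y_p^{mm}\le\kappa/(P\eta^2)$. For $i=(p,\ell)$, put $Z_i=Z_p/(kw_i)$ and $Y_i=Y_p/(kw_i)$. Then
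\begin{equation}
\sum_iw_iR_p\circ Z_i\doteq J,\qquad \|Z_i\|,\ \|Y_i\|,\ Y_i^{mm}\le c:=\frac{\kappa\delta}{P\eta^2},\qquad dc=\frac{\kappa k\delta}{\eta^2}=\frac\beta4 .
\label{eq:Zi}
\end{equation}
Choose $A\doteq\Theta$ with $X\pm A\succeq0$. For each $i$ and each sign, independently, draw a centered Gaussian vector $(\xi_{mi}^\pm)_m$ with covariance
\[
C_i^\pm=X\circ Y_i\pm A\circ Z_i .
\]
These matrices are positive semidefinite by Eq.~\eqref{eq:schur}.

Write a pulse as a pair $(x^+,x^-)\in\mathbb R^d\oplus\mathbb R^d$ of coefficients on the tones $\nu^+$ and $\nu^-$. Let $\Pi_m$ be the orthogonal projector onto
\[
\{x\in\mathbb R^d:\ (x,0)\in\cN_m(g)\ \text{and}\ (0,x)\in\cN_m(g)\}.
\]
This space has codimension at most $6N$. The increment $z_m=(\Pi_m\xi_m^+,\Pi_m\xi_m^-)$ is admissible, and
\begin{equation}
\E E_m(z)\le\sum_i(C_i^++C_i^-)^{mm}\le2dc\,X_{mm}=\tfrac12\beta X_{mm}.
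\label{eq:energy}
\end{equation}

\emph{Step 3: the mean coupling.} Put $K_{i'i}^{mn}=(\Pi_m)_{i'i}(\Pi_n)_{i'i}$. By Eq.~\eqref{eq:G} and independence,
\begin{equation}
\E\chi(z)\doteq\sum_{i',i,\pm}K_{i'i}\circ G(\nu_{i'}^\pm)\circ C_i^\pm=A\circ M+X\circ B,
\label{eq:mean}
\end{equation}
where
\[
M=\sum_{i',i}K_{i'i}\circ F_{i'}\circ Z_i,\qquad B=\sum_{i',i}K_{i'i}\circ H_{i'}\circ Y_i .
\]

To estimate $M$, apply Lemma~\ref{lem:sum} with $s=(i',i)$, $U_s=F_{i'}\circ Z_i$, $a_m=I-\Pi_m$ and $b_m=(I+\Pi_m)/2$. Then $a_m^sb_n^s+b_m^sa_n^s=I_{i'i}-K_{i'i}^{mn}$. The Frobenius norms of $a_m$ and $b_m$ are at most $\sqrt{6N}$ and $\sqrt d$, and $\|U_s\|\le3\kappa/d$ by Eqs.~\eqref{eq:FH} and \eqref{eq:Zi}. Hence
\[
\Big\|M-\sum_iF_i\circ Z_i\Big\|\le6\kappa\sqrt{6N/d}\le\frac14 .
\]
The same two equations give $\|\sum_iF_i\circ Z_i-J\|\le dc\,\eta^2/(16\kappa k\delta)=1/16$. Therefore
\begin{equation}
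\|J-M\|\le5/16 .
\label{eq:M}
\end{equation}

To estimate $B$, apply Lemma~\ref{lem:sum} with $a_m=\Pi_m$ and $b_m=\Pi_m/2$. In case (b) this gives
\begin{equation}
\|B\|\le dc\max_i\|H_i\|\le\frac\kappa k+4\kappa k\delta\tau_1\le\frac1{3500}+\frac18<\frac3{16}.
\label{eq:B}
\end{equation}
In case (a) no estimate is needed, because $X$ is diagonal and so $X\circ B\doteq0$.

\emph{Step 4: removing the bias.} By Eq.~\eqref{eq:mean}, the missing coupling is
\[
\Theta-\E\chi(z)\doteq A\circ(J-M)-X\circ B .
\]
It has the envelope $X\circ Y$. Here $Y$ is an optimal envelope of $J-M$ in case (a), and the sum of optimal envelopes of $J-M$ and $B$ in case (b). By Eqs.~\eqref{eq:M} and \eqref{eq:B}, $Y_{mm}\le1/2$. In case (a), $X\circ Y$ is again diagonal.

We may therefore repeat Steps 2 and 3 for the missing coupling, with the same projectors, and continue indefinitely. The diagonal of the envelope at least halves each time, so the missing coupling tends to zero. By Eq.~\eqref{eq:energy}, the covariance matrices of the successive increments have a convergent sum. Let $z$ be centered Gaussian with this total covariance. It is admissible. Mean angles and mean energies are linear in the covariance, so $\E\chi(z)\doteq\Theta$ and $\E E_m(z)\le\frac12\beta X_{mm}(1+\frac12+\cdots)=\beta X_{mm}$.
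\end{proof}

The random increments appear only in the analysis. The protocol never samples them.

\subsection*{S3. Convergence of the protocol}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scaling $g_m$ by $\sqrt{X_{mm}}$ preserves (A), scales $E_m$ by $X_{mm}$, and scales $\chi_{mn}$ by $\sqrt{X_{mm}X_{nn}}$. It thus suffices to treat the rescaled target and to prove $E_m\le2\beta$. That target has an envelope with diagonal at most $1$, which is a diagonal matrix in case (a). In particular, $|\theta_{mn}|\le1$.

Consider one round, and let $q_+=\max\{q_{\max},0\}$. The random increment $\tilde z$ of Lemma~\ref{lem:mean} satisfies
\[
\sum_{m<n}r_{mn}\theta_{mn}-\sum_me_m\le\E q(\tilde z)\le q_+\sum_m\E E_m(\tilde z)\le q_+N\beta .
\]
The increment $z$ of Step 3, taken to be zero if $q_{\max}\le0$, has $q(z)=q_+N\beta/L$. Define
\[
\Delta r_{mn}=\theta_{mn}/L-\chi_{mn}(z),\qquad \Delta e_m=E_m(z)/\beta-1/L .
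\]
The preceding inequality says that
\begin{equation}
\sum_{m<n}r_{mn}\Delta r_{mn}+\sum_me_m\Delta e_m\le0 .
\label{eq:cross}
\end{equation}

By Eq.~\eqref{eq:add}, the next deficits are $r_{mn}+\Delta r_{mn}$, and the next excesses are at most $|e_m+\Delta e_m|$. We have $|\chi_{mn}(z)|^2\le G_{\max}^2E_m(z)E_n(z)$ and $\sum_mE_m(z)\le N\beta/L$, so
\[
\sum_{m<n}(\Delta r_{mn})^2\le\frac{N^2(1+\beta G_{\max})^2}{2L^2},\qquad
\sum_m(\Delta e_m)^2\le\frac{N^2+N}{L^2}.
\]
By Eq.~\eqref{eq:cross}, the quantity $\Psi=\sum_{m<n}r_{mn}^2+\sum_me_m^2$ therefore grows by at most $N^2(2+\beta G_{\max})^2/L^2$ per round. It starts at zero, so after $L$ rounds $\Psi\le1/(4N)$. At that point $r_{mn}=\theta_{mn}-\chi_{mn}(g)$ and $E_m\le\beta(1+e_m)$.

It remains to bound the cost of the pairwise pass. The target with a single unit angle on the pair $(m,n)$ has the diagonal envelope $I$. For any current pulses, case (a) of Lemma~\ref{lem:mean} gives a random admissible increment with
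\[
1=\E\,S^{mn}(\tilde z_m,\tilde z_n)\le\sigma\,\E\sqrt{E_m(\tilde z)E_n(\tilde z)}\le\sigma\beta,
\]
where $\sigma$ is the singular value of section S1. Thus $\sigma\ge1/\beta$ at every step of the pass. The pass ends with an exact gate, and
\[
E_m\le\beta\Big(1+e_m+\sum_{n\ne m}|r_{mn}|\Big)\le\beta\big[1+(1+\sqrt N)\sqrt\Psi\big]\le2\beta .
\]

Finally, Eq.~\eqref{eq:sep} gives $G_{\max}\le\eta^2[1/(k\delta)+2\tau_1]$. There are at most $2N$ poles, so $\tau_1\le\sqrt{2N}\tau_2$. With Eq.~\eqref{eq:small}, this gives $\beta G_{\max}=O(\kappa\sqrt N)$ and $L=O(\kappa^2N^4)$. Each eigenproblem has dimension at most $2dN=O(\kappa^2N^2)$.
\end{proof}

\subsection*{S4. Lower bound on the energy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $R_p^{mn}\ne0$, then $R_p^{mm}$ and $R_p^{nn}$ are nonzero, so both ions decouple from mode $p$. Adding $\sin\omega_p(t-s)$ to the kernel in Eq.~\eqref{eq:S} then leaves the integral unchanged. The new kernel equals $2\sin\omega_p(t-s)$ for $t>s$ and vanishes for $t<s$.

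Extend the pulses by zero outside $[0,\tau]$, and put
\[
u_m(t)=g_m(t)e^{t/\tau-1/2},\qquad v_m(t)=g_m(t)e^{1/2-t/\tau}.
\]
Then $g_m(t)g_n(s)=u_m(t)v_n(s)e^{-(t-s)/\tau}$. With $\hat f(\omega)=\int f(t)e^{i\omega t}dt$, Parseval's identity gives
\begin{equation}
\theta_{mn}=\frac1{2\pi}\int\overline{\hat u_m(\omega)}\;G^{mn}(\omega+i/\tau)\;\hat v_n(\omega)\,d\omega\qquad(m\neq n),
\label{eq:shift}
\end{equation}
and
\begin{equation}
\frac1{2\pi}\int\big(|\hat u_m|^2+|\hat v_m|^2\big)d\omega\le2\cosh(1)\,E_m\le4E_m .
\label{eq:uv}
\end{equation}
Here $G(\omega+i/\tau)=\sum_ph_p(\omega)R_p$, where $h_p(\omega)=2\omega_p/[\omega_p^2-(\omega+i/\tau)^2]$ is the Fourier transform of $2e^{-t/\tau}\sin\omega_pt$ restricted to $t>0$.

Define the real symmetric matrices
\[
A_p^{mn}=\frac1{4\pi}\operatorname{Re}\int h_p\,\big(\overline{\hat u_m}\hat v_n+\overline{\hat u_n}\hat v_m\big)d\omega,\qquad
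X_p^{mn}=\frac1{4\pi}\operatorname{Re}\int|h_p|\,\big(\overline{\hat u_m}\hat u_n+\overline{\hat v_m}\hat v_n\big)d\omega .
\]
For a real vector $x$, the inequality $2|x\cdot\hat u|\,|x\cdot\hat v|\le|x\cdot\hat u|^2+|x\cdot\hat v|^2$ shows that $X_p\pm A_p\succeq0$. By Eq.~\eqref{eq:shift} and the symmetry of $\Theta$, we have $\Theta\doteq\sum_pR_p\circ A_p$. Hence $X=\sum_pR_p\circ X_p$ is an envelope of $\Theta$.

For real $\omega$, let $\lambda_0$ be a nearest pole. Every other pole has $|\lambda-\omega|\ge|\lambda-\lambda_0|/2$, and the set of poles is symmetric about zero. Thus
\[
\sum_p|h_p(\omega)|\le\sum_\lambda\frac1{|\lambda-\omega-i/\tau|}\le\tau+2\tau_* .
\]
With $R_p^{mm}\le\eta^2$ and Eq.~\eqref{eq:uv}, this gives $X_{mm}\le2\eta^2(\tau+2\tau_*)E_m$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $\tau\ge2\tau_*$, any exact gate with energies $E_m^*$ yields an envelope with $X_{mm}\le4\eta^2\tau E_m^*$. An optimal envelope is at least as good for the chosen objective, so Eq.~\eqref{eq:upper} gives the factor $32\pi\kappa k$.

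The envelope $\sqrt{\Theta^2}$ has trace $\|\Theta\|_*$, which gives the upper bound in Eq.~\eqref{eq:nuc}. Conversely, $X\pm A\succeq0$ implies $\|A\|_*\le\operatorname{tr}X$. The diagonal part of $A$ has nuclear norm at most $\|A\|_*$. Therefore $\|\Theta\|_*\le2\operatorname{tr}X\le8\eta^2\tau\sum_mE_m^*$.
\end{proof}

\subsection*{S5. Uniform crystals}

This section proves Theorem~\ref{thm:models}. A mode with unit vector $b$ and frequency $\omega$ has Lamb--Dicke parameters $\eta_0\sqrt{\omega_{\max}/\omega}\;b$. Completeness of the modes gives $\sum_pR_p^{mm}\ge\eta_0^2$, so $\eta^2\ge\eta_0^2/N$. Put
\[
\rho_p=\frac{2\eta_0^2\,\omega_{\max}}{N\omega_p}.
\]
The formulas below show that $R_p^{mm}\le\rho_p$. Hence $\eta^2\le4\eta_0^2/N$ and $\rho_p\ge\eta^2/2$. Let $\cS$ be the set of integers in $(N/10,N/5]$, so that $|\cS|\ge\lfloor N/10\rfloor\ge N/20$.

For each crystal we will bound $\kappa$ and show that
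\begin{equation}
|\omega_p-\omega_{p'}|\gtrsim\frac{W|p-p'|^2}{N^2}\ \ \text{for all }p,p',\qquad
|\omega_p-\omega_{p'}|\gtrsim\frac{W|p-p'|}{N}\ \ \text{for }p\in\cP\text{ and all }p' .
\label{eq:gaps}
\end{equation}
The negative poles add at most $N/(2\omega_{\min})\le N/(2W)$ to each of $\tau_1$, $\tau_2$ and $\tau_*$. Summing over $p'$ with Eq.~\eqref{eq:gaps} then gives the three time bounds of part (i).

\emph{The chain.} The stiffness matrix is $\omega_{\max}^2I-c_0\mathcal L$, where $c_0>0$ and $\mathcal L$ is the Laplacian of the path. For $p=0,\dots,N-1$,
\[
\omega_p^2=\omega_{\max}^2-4c_0\sin^2\frac{\pi p}{2N},\qquad R_p^{mn}=\rho_p\cos(px_m)\cos(px_n),\qquad x_m=\frac{\pi(m-\frac12)}N,
\]
with an extra factor $1/2$ in $R_0$. Take $\cP=\cS\cup2\cS\cup4\cS$. This is a disjoint union inside $(N/10,4N/5]$.

Since $4c_0\ge W(\omega_{\max}+\omega_{\min})$,
\[
|\omega_p-\omega_{p'}|\ge\frac{3W}4\,\sin\frac{\pi|p-p'|}{2N}\,\sin\frac{\pi(p+p')}{2N}.
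\]
The last sine is never smaller than the first, and it is at least $\sin(\pi/20)$ if $p\in\cP$. This proves Eq.~\eqref{eq:gaps}.

For any $y$, at most one of $|\cos y|$, $|\cos2y|$ and $|\cos4y|$ is below $1/4$. Indeed, $|\cos y|<1/4$ implies $|\cos2y|>7/8$ and $\cos4y>17/32$, while $|\cos2y|<1/4$ implies $|\cos4y|>7/8$. Fix $p\in\cS$ and write $(p_1,p_2,p_3)=(p,2p,4p)$. We can divide the ions into three classes so that every ion outside class $a$ has $|\cos p_ax_m|\ge1/4$. Let $\mathbf 1_a$ be the indicator vector of class $a$ and $\bar{\mathbf 1}_a$ that of its complement. With indices taken modulo $3$,
\[
J=\sum_{a=1}^3V_a,\qquad V_a=\bar{\mathbf 1}_a\bar{\mathbf 1}_a^T-\mathbf 1_{a-1}\mathbf 1_{a-1}^T .
\]
Each $V_a$ is supported on the ions outside class $a$, and $\|V_a\|\le2$. Define $Z_{p_a}^{mn}=V_a^{mn}/(|\cS|R_{p_a}^{mn})$ on those ions, and zero elsewhere. Then $\sum_{p\in\cP}R_p\circ Z_p=J$. Dividing rows and columns by the cosines increases the norm by at most $16$, so
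\[
\|Z_{p_a}\|\le\frac{32}{|\cS|\rho_{p_a}}\le\frac{192}{P\eta^2}.
\]
Thus $\kappa\le192$.

\emph{The ring.} Ions $r$ sites apart are separated by a distance proportional to $\sin\phi_r$, with $\phi_r=\pi r/N$. Their transverse coupling falls as the inverse cube of that distance. The stiffness matrix is circulant, so for $0\le p\le N/2$,
\[
\omega_p^2=\omega_{\max}^2-c_0\Lambda_p,\qquad \Lambda_p=\sum_{r=1}^{N-1}\frac{\sin^2p\phi_r}{\sin^3\phi_r},\qquad
R_p=\rho_p\Gamma_p,\qquad \Gamma_p^{mn}=\cos\frac{2\pi p(m-n)}N,
\]
with $c_0>0$ and an extra factor $1/2$ in $R_0$ and $R_{N/2}$. Take $\cP=\cS\cup2\cS$.

The matrices $\Gamma_p$ are positive semidefinite with unit diagonal, and $2\Gamma_p\circ\Gamma_p-\Gamma_{2p}=J$. For $p\in\cS$, choose
\[
Z_p=\frac{2\Gamma_p}{|\cS|\rho_p},\qquad Z_{2p}=-\frac{J}{|\cS|\rho_{2p}} .
\]
These satisfy the constraint in Eq.~\eqref{eq:kappa} and have norm at most $8/(P\eta^2)$. Thus $\kappa\le8$.

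For the gaps, put $D_p=\Lambda_{p+1}-\Lambda_p=\sum_r\sin[(2p+1)\phi_r]/\sin^2\phi_r$. Then
\[
D_{p+1}-2D_p+D_{p-1}=-4\sum_r\sin[(2p+1)\phi_r]=-4\cot\frac{(2p+1)\pi}{2N},
\]
which is negative for $0<2p+1<N$. Also $D_{-1}=-D_0$ and $D_{N-1-p}=-D_p$. The piecewise linear function with $D(p+\frac12)=D_p$ therefore vanishes at $0$ and at $N/2$, and is concave and positive between them. In particular, the listed frequencies are distinct. The maximum of $D$ on this interval is at least $2\Lambda_{\max}/N$, so concavity gives
\[
D(x)\ge\frac{4\Lambda_{\max}}{N^2}\,\min\{x,\,N/2-x\}.
\]
Sum this over the half-integers between $p$ and $p'$, and use $c_0\Lambda_{\max}=W(\omega_{\max}+\omega_{\min})$. The first bound of Eq.~\eqref{eq:gaps} follows. If $p\in\cP\subset(N/10,2N/5]$, at least $|p-p'|/20$ of these half-integers lie in $[N/20,9N/20]$, which gives the second. This completes part (i).

\emph{Distant ions on the chain.} For part (ii) we use Eq.~\eqref{eq:shift}. We claim that, for each real $\omega$, the far block of $G(\omega+i/\tau)$ is a sum of rank-one matrices whose largest entries, in modulus, add up to $O(\eta^2\tau)$.

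If $|\omega|<\omega_{\min}/2$, use the expansion $\sum_ph_pR_p$. Each $R_p$ has rank one and entries at most $\eta^2$ in modulus, and $\sum_p|h_p|\le4N/\omega_{\min}\le4N/W\le4\tau$.

If $|\omega|\ge\omega_{\min}/2$, define a complex wave number $\psi$ by
\[
c_0(2-2\cos\psi)=\omega_{\max}^2-(\omega+i/\tau)^2 .
\]
Then $G=(2\eta_0^2\omega_{\max}/c_0)\,[(2-2\cos\psi)I-\mathcal L]^{-1}$. The homogeneous solutions that satisfy the left and right boundary conditions are $\cos\psi(m-\frac12)$ and $\cos\psi(N+\frac12-m)$. Their Wronskian is $\sin\psi\,\sin N\psi$. Hence, for $m\le n$,
\[
G^{mn}=\frac{2\eta_0^2\omega_{\max}}{c_0}\,\frac{\cos\psi(m-\frac12)\,\cos\psi(N+\frac12-n)}{\sin\psi\,\sin N\psi},
\]
and the far block has rank one.

Put $y=|\operatorname{Im}\psi|$. The imaginary part of the equation for $\psi$ gives $|\sin\operatorname{Re}\psi|\sinh y=|\omega|/(c_0\tau)$. So $y>0$ and
\[
|\sin\psi|\ge|\sin\operatorname{Re}\psi|\cosh y\ge\frac{|\omega|}{c_0\tau y}.
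\]
Also $|\sin N\psi|\ge\sinh Ny$, and on the far block each cosine has modulus at most $e^{Ny/3}$. Therefore
\[
|G^{mn}|\le\frac{2\eta_0^2\omega_{\max}\tau}{N|\omega|}\;\frac{Ny\,e^{2Ny/3}}{\sinh Ny}\lesssim\eta^2\tau,
\]
because $xe^{2x/3}/\sinh x$ is bounded for $x>0$. This proves the claim.

Finally, let $F$ be a rank-one matrix with entries at most $f$ in modulus. The matrix $(\overline{\hat u_m}F^{mn}\hat v_n)$ has rank at most one, so its nuclear norm equals its Frobenius norm. That norm is at most $\frac f2\sum_m(|\hat u_m|^2+|\hat v_m|^2)$. Inserting this in Eq.~\eqref{eq:shift} and using Eq.~\eqref{eq:uv} gives $\|\Theta_{\rm far}\|_*\lesssim\eta^2\tau\sum_mE_m$, which is part (ii). \qed

\end{document}
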